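\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Rd}{\R^d}
\newcommand{\Rk}{\R^k}
\newcommand{\Rkd}{\R^{k\times d}}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\hd}{\mathcal H^{d-1}}
\newcommand{\Ld}{\mathcal L^d}
\newcommand{\I}{\mathcal I_\varphi}
\newcommand{\sm}{\mathfrak s}
\newcommand{\Hinf}{\textup{(H$_\infty$)}}
\newcommand{\Hzero}{\textup{(H$_0$)}}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Homogenisation of vectorial cohesive functionals]{Homogenisation of vectorial cohesive free-discontinuity functionals without continuity, monotonicity, or rates}
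\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stochastic homogenisation theorem of Dal Maso and Donati for vectorial functionals with bounded cohesive surface terms is extended to Borel integrands. Besides growth conditions, we assume only that the surface integrand has a uniform slope at the origin and that the volume integrand approaches its recession function up to an integrable error. The theorem becomes false if the slope exists only pointwise, or if integrability is replaced by any weaker moment condition. In periodic media the growth conditions alone give homogenisation along subsequences.
\end{abstract}
\maketitle

\section{Introduction}
The energy of a body subject to cohesive fracture is often described by a free-discontinuity functional
\begin{equation}\label{eq:E}
E^{f,h,g}(u,A):=\int_Af(x,\nabla u)\,dx+\int_Ah\Big(x,\frac{dD^cu}{d|D^cu|}\Big)\,d|D^cu|+\int_{J_u\cap A}g(x,[u],\nu_u)\,d\hd,
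\end{equation}
where
\begin{itemize}
\item $A\subset\Rd$ is the reference configuration and $u\colon A\to\Rk$ is the displacement,
\item $\nabla u$ is the approximate gradient of $u$ and $D^cu$ is the Cantor part of its derivative,
\item $J_u$ is the jump set, with normal $\nu_u$ and opening $[u]$,
\item $f$, $h$, and $g$ are non-negative Borel integrands.
\end{itemize}
In models of Dugdale type the cost of a crack is proportional to its opening when this is small, and saturates when it is large. This is the case $\varphi(t)=t\land1$ of the growth conditions
\begin{equation}\label{eq:growth}
c_1|\xi|-c_2\le f(x,\xi)\le c_2(1+|\xi|),\quad c_1|\xi|\le h(x,\xi)\le c_2|\xi|,\quad c_1\varphi(|\zeta|)\le g(x,\zeta,\nu)\le c_2\varphi(|\zeta|).
\end{equation}
The energy then does not control the total variation of $u$, and its natural domain is the space $GBV_\star(A;\Rk)$ of \cite{DT1,Don}.

Let $E_\e$ be obtained from \eqref{eq:E} by replacing $x$ with $x/\e$ in the integrands. Dal Maso and Donati \cite[Theorem 9.9]{DD} considered stationary random integrands satisfying \eqref{eq:growth} with $\varphi(t)=t\land 1$, where $h$ is the recession function $f^\infty$ of $f$. They proved that almost surely $E_\e$ $\Gamma$-converges, with respect to the convergence in measure, to
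\begin{equation}\label{eq:Ehom}
E_{\rm hom}(u,A):=\int_Af_{\rm hom}(\nabla u)\,dx+\int_Af^\infty_{\rm hom}\Big(\frac{dD^cu}{d|D^cu|}\Big)\,d|D^cu|+\int_{J_u\cap A}g_{\rm hom}([u],\nu_u)\,d\hd.
\end{equation}
Their theorem has four further hypotheses, all uniform in $x$ and in the random parameter $\omega$:
\begin{itemize}
\item[(i)] $f$ is Lipschitz continuous in $\xi$, and $g$ is uniformly continuous in $\zeta$;
\item[(ii)] $g(x,\zeta,\nu)\le g(x,\zeta',\nu)$ whenever $|\zeta'|\ge c|\zeta|$, for a fixed constant $c$;
\item[(iii)] $|f-f^\infty|\le c(1+f^{1-\alpha})$ for some $\alpha\in(0,1)$;
\item[(iv)] $g(x,s\zeta,\nu)/s$ converges as $s\to0^+$, with a prescribed modulus, to a function $g^0(x,\zeta,\nu)$.
\end{itemize}

One would like to know whether stationarity and \eqref{eq:growth} are enough. We show that they are not, and we find out which of (i)--(iv) are needed. Our main result (Theorem \ref{thm:main}) removes (i) and (ii). It replaces (iii) by the condition that, for every $\eta>0$,
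\begin{equation}\label{eq:introH}
|f(\omega,x,\xi)-f^\infty(\omega,x,\xi)|\le\eta|\xi|+q_\eta(\omega,x),\qquad\text{with $q_\eta$ stationary and of finite mean.}
\end{equation}
Of (iv) it keeps only the uniformity in $x$, $\zeta/|\zeta|$, and $\nu$. The integrand $h$ need not be related to $f$, and $\varphi$ may be any non-decreasing concave function with $\varphi(t)=t$ on $[0,1]$.

The conclusion is also stronger. In \cite{DD} the density $f_{\rm hom}$ is an iterated limit of minimum problems with $L^\infty$ constraints, while here it is given by the unconstrained cell formula. Moreover, $g_{\rm hom}$ has a uniform slope at the origin, equal to $f^\infty_{\rm hom}(\zeta\otimes\nu)$. So the limit inherits (iv) with some modulus; compare \cite[Remark 6.15]{DD}, where the persistence of (iv) could not be obtained for $k>1$.

Neither of the two remaining hypotheses can be omitted. Theorem \ref{thm:ex1} gives periodic integrands satisfying (i)--(iii), for which $g^0$ exists at every point but $E_\e$ has no $\Gamma$-limit. Theorem \ref{thm:ex2} gives ergodic integrands satisfying (i), (ii), and (iv), with $f$ convex, for which almost surely there is no $\Gamma$-limit. In this example \eqref{eq:introH} holds with the first moment replaced by an arbitrarily prescribed sublinear moment. On the other hand, in periodic media \eqref{eq:growth} alone implies that every sequence $E_{\e_n}$ has a subsequence $\Gamma$-converging to a functional of the form \eqref{eq:Ehom} (Theorem \ref{thm:per}). We do not decide whether \eqref{eq:introH} is needed for the convergence of the whole family in periodic media.

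Finally, the upper bounds in \eqref{eq:growth} can be weakened (Theorem \ref{thm:unb}). One may remove the bound on $f(x,\xi)$ for $\xi\ne0$ or the bound on $g$ for small openings, and in both cases the bound on $h$. This covers cohesive cracks in a material with superlinear volume energy, and Griffith cracks in a material with linear volume energy.

In \cite{DD} hypothesis (ii) serves to truncate whole sequences of functions, both in the compactness theorem and in the integral representation. We avoid this by two observations. First, functions can be joined by a cut instead of a cut-off function. The cost is the integral of $\varphi(|u-v|)$ over a hypersurface, and $\varphi(|u-v|)$ has bounded variation whenever the energies are finite. Second, a uniform truncation is then needed only at small amplitudes, where (ii) is a consequence of \eqref{eq:growth}. With these tools we prove the two $\Gamma$-convergence inequalities directly.

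The homogenisation of free-discontinuity functionals with superlinear volume terms and surface terms bounded away from zero was studied by Braides, Defranceschi, and Vitali \cite{BDV}, and by Cagnetti, Dal Maso, Scardia, and Zeppieri \cite{CDSZ1,CDSZ2}. The latter authors treated the case $\varphi(t)=t$ in \cite{CDSZ3}, under conditions similar to (i), (iii), and (iv). Bounded cohesive terms were considered for $k=1$ by Dal Maso and Toader \cite{DT2,DT3}.

More recently, Dal Maso and Donati \cite{DD2} studied functionals with linear growth in $BD$, with a different scaling of the surface term. Donati and Friedrich \cite{DF} represented the volume and jump parts of functionals on $GBV_\star$ using only local truncations, and the Cantor part of relaxed energies with densities independent of $x$. Their paper does not deal with homogenisation.

Several of our tools come from earlier work. The lower bound uses the blow-up method of Fonseca and M\"uller \cite{FM}. The covering argument and the use of flat rectangles at Cantor points are taken from Bouchitt\'e, Fonseca, and Mascarenhas \cite{BFM}. The averaged truncations follow \cite{BDV,CDSZ1,DD}, and the probabilistic treatment of the surface term follows \cite{CDSZ2,CDSZ3}. The interaction between the slope of $f$ at infinity and the slope of $g$ at zero goes back to Bouchitt\'e, Braides, and Buttazzo \cite{BBB}.

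\medskip
Sections \ref{sec:not} and \ref{sec:int} contain the notation and the basic estimates. Section \ref{sec:lim} gives a criterion for $\Gamma$-convergence, which is applied to periodic and random media in Section \ref{sec:hom}. The upper bounds are weakened in Section \ref{sec:unb}, and the counterexamples are in Section \ref{sec:ex}.

\section{Notation and preliminaries}\label{sec:not}
We use the following notation.
\begin{enumerate}
\item[(a)] The integers $d,k\ge1$ and the constants $0<c_1\le1\le c_2$ are fixed, and $C$ denotes constants depending only on them. We write $|B|:=\Ld(B)$. The set $A\subset\Rd$ is always open and bounded. The space $L^0(A;\Rk)$ of measurable functions has the distance $\int_A|u-v|\land1\,dx$, which induces the convergence in measure. All $\Gamma$-limits refer to this distance.
\item[(b)] A \emph{rectangle} is a bounded open box with any orientation. For an orthogonal matrix $O$ we set $Q_O(x,\rho):=x+O(-\frac\rho2,\frac\rho2)^d$, omitting $O$ when it is the identity. For $\nu\in\Sd$ we fix an orthogonal matrix $O_\nu$ with $O_\nu e_d=\nu$, and for $\lambda\ge1$ we set
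\[
Q_\nu^\lambda(x,\rho):=x+O_\nu\big((-\tfrac{\lambda\rho}2,\tfrac{\lambda\rho}2)^{d-1}\times(-\tfrac\rho2,\tfrac\rho2)\big),\qquad Q_\nu(x,\rho):=Q^1_\nu(x,\rho).
\]
The image of a rectangle $K$ under the homothety of ratio $t$ about its centre is $K^t$.
\item[(c)] For $\xi\in\Rkd$ we set $\ell_\xi(y):=\xi y$. For $\zeta\in\Rk$ the function $u_{x,\zeta,\nu}$ equals $\zeta$ where $(y-x)\cdot\nu\ge0$, and $0$ elsewhere.
\item[(d)] The function $\varphi\colon[0,+\infty)\to[0,+\infty)$ is concave and non-decreasing, with $\varphi(t)=t$ on $[0,1]$. Hence it is subadditive and $1$-Lipschitz, and $t\land1\le\varphi(t)\le t$.
\item[(e)] We fix a $1$-Lipschitz map $\psi\in C^1_c(\Rk;\Rk)$ with $\psi(y)=y$ for $|y|\le1$ and $\psi(y)=0$ for $|y|\ge3$, so that $|\psi|\le2$. We set $\psi_R(y):=R\psi(y/R)$.
\item[(f)] For $BV$ functions we follow \cite{AFP}, and we set $\mu_w:=\Ld+|Dw|$. The inner trace of $w$ on the boundary of a rectangle is still denoted by $w$. It is continuous in $L^1$ under strict convergence \cite[Theorem 3.88]{AFP}.
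\end{enumerate}

For $u\in BV(A;\Rk)$ and a Borel set $B\subset A$ let
\[
V(u,B):=\int_B|\nabla u|\,dx+|D^cu|(B)+\int_{J_u\cap B}\varphi(|[u]|)\,d\hd.
\]
It is subadditive in $u$, and $V(u,\cdot)\le|Du|$. A measurable function $u$ belongs to $GBV_\star(A;\Rk)$ if its componentwise truncations $(u\land n)\lor(-n)$ are in $BV(A;\Rk)$ and $V(\cdot,A)$, computed with $\varphi(t)=t\land1$, is bounded on them. We recall the following facts from \cite{DT1,Don}; see \cite[Propositions 2.3--2.5 and Remarks 2.8--2.9]{DD}.

\begin{proposition}\label{prop:gbv}
\textup{(a)} Every $u\in GBV_\star(A;\Rk)$ has an approximate gradient $\nabla u\in L^1$ and a Cantor part $D^cu$, which is a bounded measure vanishing on $\hd$-null sets. At $\hd$-a.e.\ point it has finite one-sided approximate limits $u^\pm$, which coincide outside $J_u$. In particular $V(u,\cdot)$ is defined.

\textup{(b)} For such $u$ the function $w:=\psi_R\circ u$ is in $BV(A;\Rk)$, with $\nabla w=\nabla\psi_R(u)\nabla u$, $D^cw=\nabla\psi_R(u^+)D^cu$, and $w^\pm=\psi_R(u^\pm)$.

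\textup{(c)} If $u_n\in GBV_\star(A;\Rk)$, $u_n\to u$ in $L^0(A;\Rk)$, and $V(u_n,A)$ is bounded, then $u\in GBV_\star(A;\Rk)$.
\end{proposition}

We set $S_R(u):=\{x\in A:|u^+(x)|\lor|u^-(x)|<R\}$. As $R\to+\infty$ these sets increase to $A$, up to an $\hd$-null set.

\begin{lemma}\label{lem:phi}
\textup{(a)} If $v\in BV(A;\Rk)$, then $\varphi(|v|)\in BV(A)$ and $|D\varphi(|v|)|\le V(v,\cdot)$. If $K$ is a rectangle and $v\in BV(K;\Rk)$ has zero trace, then $\int_K\varphi(|v|)\,dx\le\diam(K)\,V(v,K)$.

\textup{(b)} If $v_n\in BV(A;\Rk)$, $v_n\to v$ in $L^0(A;\Rk)$, and $V(v_n,A)$ is bounded, then $\varphi(|v|)\in BV_{\rm loc}(A)$ and $\varphi(|v_n|)\to\varphi(|v|)$ in $L^1_{\rm loc}(A)$.
\end{lemma}
\begin{proof}
Since $y\mapsto\varphi(|y|)$ is $1$-Lipschitz, we have $|D\varphi(|v|)|\le|Dv|$. This gives the first inequality outside $J_v$. On $J_v$ we use $|\varphi(|v^+|)-\varphi(|v^-|)|\le\varphi(|[v]|)$. The second inequality is Poincar\'e's inequality for $\varphi(|v|)$.

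In (b), the medians of $\varphi(|v_n|)$ on a ball contained in $A$ are bounded, by the convergence in measure. By (a) and Poincar\'e's inequality these functions are bounded in $BV$ of the ball, hence relatively compact in $L^1$.
\end{proof}

\section{Volume and surface integrands}\label{sec:int}
\begin{definition}
$\I$ is the collection of all triples $(f,h,g)$ of non-negative Borel functions, with $f,h$ defined on $\Rd\times\Rkd$ and $g$ on $\Rd\times\Rk\times\Sd$, such that \eqref{eq:growth} holds, $h$ is positively $1$-homogeneous in $\xi$, and $g(x,-\zeta,-\nu)=g(x,\zeta,\nu)$. We define $E^{f,h,g}(u,\cdot)$ on the Borel subsets of $A$ as in \eqref{eq:E} if $u\in GBV_\star(A;\Rk)$, and we set $E^{f,h,g}(u,A):=+\infty$ otherwise.
\end{definition}

In this section $E:=E^{f,h,g}$ with $(f,h,g)\in\I$. Then
\begin{equation}\label{eq:bounds}
c_1V(u,B)-c_2|B|\le E(u,B)\le c_2V(u,B)+c_2|B|.
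\end{equation}
By Proposition \ref{prop:gbv}(b) we have $V(\psi_R\circ u,\cdot)\le V(u,\cdot)$, and the measures $E(\psi_R\circ u,\cdot)$ and $E(u,\cdot)$ agree on $S_R(u)$. Hence
\begin{equation}\label{eq:dense}
\lim_{R\to+\infty}E(\psi_R\circ u,A)=E(u,A)\qquad\text{whenever }E(u,A)<+\infty.
\end{equation}
No uniformity in $u$ or $E$ is claimed in \eqref{eq:dense}.

For a rectangle $K$ and $w\in BV(K;\Rk)$ we set
\[
m^E(w,K):=\inf\{E(v,K):v\in BV(K;\Rk),\ v=w\text{ on }\partial K\}.
\]
This number does not change if a constant is added to $w$. For jump data we use the abbreviation
\[
\sm^E(x,\zeta,O,\rho):=m^E(u_{x,\zeta,Oe_d},Q_O(x,\rho)).
\]

Let $w\in BV(A;\Rk)$, let $K_1,\dots,K_N\subset A$ be disjoint rectangles, and let $v_i\in BV(K_i;\Rk)$ with $v_i=w$ on $\partial K_i$. The function $v$ equal to $v_i$ on $K_i$ and to $w$ elsewhere satisfies $Dv=Dw$ outside $\bigcup_iK_i$. Since $E(v,B)$ depends only on the restriction of $Dv$ to $B$, we get
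\begin{equation}\label{eq:glue}
E(v,A)=\sum_iE(v_i,K_i)+E\Big(w,A\setminus\bigcup_iK_i\Big).
\end{equation}

\begin{lemma}\label{lem:cut}
Let $K$ be a rectangle whose shortest side has length $l$, and let $v,w\in BV(K;\Rk)$.
\begin{itemize}
\item[(a)] If $K_1,\dots,K_N\subset K$ are disjoint rectangles, then $m^E(w,K)\le\sum_im^E(w,K_i)+E(w,K\setminus\bigcup_iK_i)$.
\item[(b)] $|m^E(v,K)-m^E(w,K)|\le c_2\int_{\partial K}\varphi(|v-w|)\,d\hd$.
\item[(c)] For every $\kappa\in(0,1)$ we have
\[
m^E(w,K)\le E(v,K)+c_2\mu_w(K\setminus K^{1-\kappa})+\frac{2c_2}{\kappa l}\int_K\varphi(|v-w|)\,dx.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:glue}. For a.e.\ $t\in(0,1)$ the measure $|Dv|+|Dw|$ vanishes on $\partial K^t$. Using the competitor equal to $v$ in $K^t$ and to $w$ in $K\setminus K^t$ we obtain
\[
m^E(w,K)\le E(v,K)+c_2\mu_w(K\setminus K^t)+c_2\int_{\partial K^t}\varphi(|v-w|)\,d\hd.
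\]
Averaging over $t\in(1-\kappa,1)$ and using the coarea formula we get (c). As $t\to1^-$, the last integral tends to the integral over $\partial K$, by the continuity of the trace. Minimising over the functions with the same trace as $v$, and then exchanging $v$ and $w$, we get (b).
\end{proof}

\begin{corollary}\label{cor:cont}
For every $\xi,\xi'\in\Rkd$ we have
\begin{equation}\label{eq:lip}
|m^E(\ell_\xi,Q(x,\rho))-m^E(\ell_{\xi'},Q(x,\rho))|\le C|\xi-\xi'|\rho^d.
\end{equation}
There is $\delta_0=\delta_0(d)>0$ with the following property. If $0<\delta\le\delta_0$, $Q_{O'}(x',\rho')\subset Q_O(x,\rho)$, $|O-O'|\le\delta$, and $\rho'\ge(1-\delta)\rho$, then
\begin{equation}\label{eq:comp}
\sm^E(x,\zeta,O,\rho)\le\sm^E(x',\zeta',O',\rho')+C(\delta|\zeta|+|\zeta-\zeta'|)\rho^{d-1}+C\delta\rho^d.
\end{equation}
The last term can be omitted if $f(\cdot,0)=0$.
\end{corollary}
\begin{proof}
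Inequality \eqref{eq:lip} follows from Lemma \ref{lem:cut}(b), which also reduces \eqref{eq:comp} to the case $\zeta'=\zeta$. Call the two cubes $Q'\subset Q$, and let $w':=u_{x',\zeta,O'e_d}$. The inclusion implies $|x-x'|\le C\delta\rho$. Hence $|Q\setminus Q'|\le C\delta\rho^d$, and both $J_{w'}\cap(Q\setminus Q')$ and $\{w'\ne u_{x,\zeta,Oe_d}\}\cap\partial Q$ have $\hd$-measure at most $C\delta\rho^{d-1}$. We conclude by applying Lemma \ref{lem:cut}(a) to $w'$, and then Lemma \ref{lem:cut}(b) on $Q$.
\end{proof}

The next lemma contains the only uniform truncation used in the paper. Let $\sigma:=3+2c_2/c_1$.

\begin{lemma}\label{lem:trunc}
Let $K$ be a rectangle, $\xi\in\Rkd$, and $N\in\N$. Assume that
\[
t_N:=2N\sigma^N(1+|\xi|)\diam(K)\le1.
\]
Then there is $v\in BV(K;\Rk)$ with $v=\ell_\xi$ on $\partial K$ and $|[v]|\le t_N$ $\hd$-a.e.\ on $J_v$, such that
\[
E(v,K)\le m^E(\ell_\xi,K)+\frac CN(1+|\xi|)|K|.
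\]
\end{lemma}
\begin{proof}
Let $\delta:=(1+|\xi|)\diam(K)$. Subtracting a constant, we replace $\ell_\xi$ by an affine function $w$ with $|w|\le\delta$ on $\overline K$. Choose $u$ with trace $w$ and $E(u,K)\le m^E(w,K)+|K|/N$. By \eqref{eq:bounds} we have $V(u,K)\le C(1+|\xi|)|K|$.

Set $R_i:=2N\delta\sigma^i$, so that $R_N=t_N\le1$. Where $|u|\ge R_0$ we have $\varphi(|u-w|)\ge N\delta$. Lemma \ref{lem:phi}(a), applied to $u-w$, therefore gives $|\{|u|\ge R_0\}|\le C|K|/N$.

For $0\le i<N$ the function $v_i:=\psi_{R_i}\circ u$ has trace $w$ and satisfies $|[v_i]|\le4R_i\le t_N$. On $S_{R_i}(u)$ the energies of $v_i$ and $u$ agree. On $B_i:=S_{R_{i+1}}(u)\setminus S_{R_i}(u)$ we have $E(v_i,B_i)\le c_2V(u,B_i)+c_2|B_i|$. Outside $S_{R_{i+1}}(u)$ both $\nabla v_i$ and $D^cv_i$ vanish. At a jump point of $v_i$ in this last region, one trace of $u$ has norm at least $\sigma R_i$ and the other has norm less than $3R_i$. Thus $|[v_i]|\le2R_i$ and $|[u]|\ge(\sigma-3)R_i$, and so
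\[
g(x,[v_i],\nu_u)\le2c_2R_i=c_1\varphi((\sigma-3)R_i)\le g(x,[u],\nu_u).
\]
Altogether $E(v_i,K)\le E(u,K)+c_2V(u,B_i)+c_2|\{|u|\ge R_0\}|$. The sets $B_i$ are disjoint, so $V(u,B_i)\le V(u,K)/N$ for some $i$.
\end{proof}

\section{Integrands of the \texorpdfstring{$\Gamma$}{Gamma}-limits}\label{sec:lim}
Let $E_n$ be the functionals associated with a sequence of triples in $\I$. We set
\[
m':=\liminf_{n\to\infty}m^{E_n},\qquad m'':=\limsup_{n\to\infty}m^{E_n}.
\]
Every statement about $m$ is meant to hold for both $m=m'$ and $m=m''$.

\begin{theorem}\label{thm:crit}
Assume that there are functions $f_0\colon\Rkd\to\R$ and $g_0\colon\Rk\times\Sd\to\R$ such that, for all $x$, $\xi$, $\zeta$, $\nu$, and all orthogonal matrices $O$ with $Oe_d=\nu$,
\begin{equation}\label{eq:AJ}
\lim_{\rho\to0^+}\frac{m(\ell_\xi,Q(x,\rho))}{\rho^d}=f_0(\xi),\qquad\lim_{\rho\to0^+}\frac{m(u_{x,\zeta,\nu},Q_O(x,\rho))}{\rho^{d-1}}=g_0(\zeta,\nu).
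\end{equation}
Assume also that
\begin{equation}\label{eq:C}
\lim_{j\to\infty}\frac1{s_j}\Big(\frac{m(\ell_{s_ja\otimes\nu},Q^\lambda_\nu(x,\rho_j))}{|Q^\lambda_\nu(x,\rho_j)|}-f_0(s_ja\otimes\nu)\Big)=0
\end{equation}
for all $x$, $\nu$, $a\in\mathbb S^{k-1}$, and $\lambda\ge1$, whenever $s_j\to+\infty$ and $s_j\rho_j\to0^+$. Let $f_0^\infty(\xi):=\limsup_{s\to+\infty}f_0(s\xi)/s$.

Then $f_0$ and $g_0$ are continuous, $(f_0,f_0^\infty,g_0)\in\I$, and for every $A$ the sequence $E_n(\cdot,A)$ $\Gamma$-converges to $E_0(\cdot,A):=E^{f_0,f_0^\infty,g_0}(\cdot,A)$. Moreover,
\begin{equation}\label{eq:slope}
\lim_{s\to0^+}\frac{g_0(sa,\nu)}s=f_0^\infty(a\otimes\nu)\qquad\text{uniformly for }(a,\nu)\in\mathbb S^{k-1}\times\Sd.
\end{equation}
\end{theorem}

We first check the elementary properties of $f_0$ and $g_0$. By Corollary \ref{cor:cont} the functions $f_0$ and $f_0^\infty$ are Lipschitz continuous and $g_0$ is continuous. The symmetry of $g_0$ follows from $u_{x,-\zeta,-\nu}=u_{x,\zeta,\nu}-\zeta$ a.e. The upper bounds in \eqref{eq:growth} are obtained by using the boundary data as competitors.

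The function $v$ of Lemma \ref{lem:trunc} satisfies $V(v,K)=|Dv|(K)\ge|\xi||K|$, which gives $f_0(\xi)\ge c_1|\xi|-c_2$. If $v=u_{x,\zeta,\nu}$ on the boundary of $Q:=Q_\nu(x,\rho)$, then $V(v,Q)\ge|D\varphi(|v|)|(Q)\ge\varphi(|\zeta|)\rho^{d-1}$, which gives $g_0(\zeta,\nu)\ge c_1\varphi(|\zeta|)$. Thus $(f_0,f_0^\infty,g_0)\in\I$.

We shall use the following property, which will be proved in Step 3 of the proof of the theorem:
\begin{equation}\label{eq:R}
\lim_{s\to+\infty}f_0(s\xi)/s\quad\text{exists for every matrix $\xi$ of rank one.}
\end{equation}

\begin{lemma}\label{lem:blow}
Under the hypotheses of Theorem \ref{thm:crit}, let $w\in BV(A;\Rk)$, $\mu:=\mu_w$, $\theta:=dE_0(w,\cdot)/d\mu$, and $\lambda\ge1$. If $D^cw\ne0$, assume \eqref{eq:R}. Then for $\mu$-a.e.\ $x\in A$ there are a sequence $\rho_j\to0^+$ and a rectangle $K$, equal either to a unit cube centred at $0$ or to some $Q^\lambda_\nu(0,1)$, such that the sets $K_j:=x+\rho_jK$ have the following properties:
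\begin{itemize}
\item[(a)] the measures $\mu(x+\rho_j\,\cdot)/\mu(K_j)$ converge locally weakly$^*$ in $\Rd$ to a Radon measure $\gamma$ with $\gamma(\partial K)=0$;
\item[(b)] $\limsup_j|m(w,K_j)/\mu(K_j)-\theta(x)|\le2dc_2/\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the blow-up properties of $BV$ functions from \cite[Chapter 3]{AFP}.

For $\Ld$-a.e.\ $x$, set $\xi:=\nabla w(x)$ and $K:=Q(0,1)$. Then $\rho^{-d}\mu(x+\rho\,\cdot)$ converges locally weakly$^*$ to $(1+|\xi|)\Ld$, the functions $(w(x+\rho y)-w^+(x))/\rho$ converge to $\ell_\xi$ strictly in $K$, and $\theta(x)=f_0(\xi)/(1+|\xi|)$. For any sequence $\rho_j\to0^+$, the convergence of the traces and Lemma \ref{lem:cut}(b) give $m(w,K_j)=m(\ell_\xi,K_j)+o(\rho_j^d)$. So (b) follows from \eqref{eq:AJ}.

For $\hd$-a.e.\ $x\in J_w$, set $\zeta:=[w](x)$, $\nu:=\nu_w(x)$, and $K:=Q_\nu(0,1)$. Then $\rho^{1-d}\mu(x+\rho\,\cdot)$ converges to the restriction of $|\zeta|\hd$ to $\nu^\perp$, the functions $w(x+\rho y)-w^-(x)$ converge to $u_{0,\zeta,\nu}$ strictly in $K$, and $\theta(x)=g_0(\zeta,\nu)/|\zeta|$. We conclude in the same way.

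For $|D^cw|$-a.e.\ $x$ we have $\mu(B_\rho(x))/\rho^d\to+\infty$ and $\mu(B_\rho(x))/\rho^{d-1}\to0$ as $\rho\to0^+$ \cite[Proposition 3.92]{AFP}. By Alberti's rank-one theorem \cite{Alb} we may assume that $x$ is a Lebesgue point of $dDw/d\mu$ with respect to $\mu$, with value $a\otimes\nu$ and $|a|=|\nu|=1$. We may also assume $\theta(x)=f_0^\infty(a\otimes\nu)$. By \cite[Theorem 2.5]{Pr}, for $\mu$-a.e.\ $x$ there are $\rho_j\to0^+$ and $\beta_j>0$ such that $\mu(x+\rho_j\,\cdot)/\beta_j$ converges locally weakly$^*$ to a non-zero Radon measure $\gamma$. Set
\[
w_j(y):=\rho_j^{d-1}\big(w(x+\rho_jy)-b_j\big)/\beta_j,
\]
where $b_j$ is chosen so that $w_j$ has zero mean on $B_1(0)$. Then $Dw_j\rightharpoonup(a\otimes\nu)\gamma$ and $|Dw_j|\rightharpoonup\gamma$. Up to a subsequence, $w_j$ converges in $L^1_{\rm loc}$ to a function $w_0$ with $Dw_0=(a\otimes\nu)\gamma$. Hence $w_0(y)=b+a\chi(y\cdot\nu)$, with $\chi$ non-decreasing and non-constant.

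After multiplying all $\rho_j$ by a suitable constant, we may assume that $\chi$ is continuous at $\pm\frac12$ and that $\chi(\frac12)>\chi(-\frac12)$. Then $K:=Q^\lambda_\nu(0,1)$ satisfies $\gamma(\partial K)=0<\gamma(K)$. We may therefore take $\beta_j=\mu(K_j)$. This gives (a) and $\chi(\frac12)-\chi(-\frac12)=\lambda^{1-d}$. Moreover, $w_j\to w_0$ strictly in $K$.

For a suitable constant $b'$, the function $w_0(y)-\lambda^{1-d}a\,(y\cdot\nu)-b'$ vanishes on the two faces of $K$ orthogonal to $\nu$. It is bounded by $\lambda^{1-d}$ on the other faces, whose total area is $2(d-1)\lambda^{d-2}$. Put $s_j:=\mu(K_j)/|K_j|$, so that $s_j\to+\infty$ and $s_j\rho_j\to0$. Scaling back and using Lemma \ref{lem:cut}(b) we obtain
\[
\limsup_{j\to\infty}\frac{|m(w,K_j)-m(\ell_{s_ja\otimes\nu},K_j)|}{\mu(K_j)}\le\frac{2(d-1)c_2}\lambda.
\]
By \eqref{eq:C} and \eqref{eq:R} we have $m(\ell_{s_ja\otimes\nu},K_j)/\mu(K_j)\to f_0^\infty(a\otimes\nu)$, and (b) follows.
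\end{proof}

Property (a) implies that $\mu(\partial K_j)=o(\mu(K_j))$ and that $\mu(B_{L\rho_j}(x))=O(\mu(K_j))$ for every $L>0$. Let $\Lambda$ be a finite non-negative measure on $A$, and let $d\Lambda/d\mu$ be the density of its absolutely continuous part. By Besicovitch's differentiation theorem, $|\Lambda-\frac{d\Lambda}{d\mu}(x)\mu|(B_\rho(x))=o(\mu(B_\rho(x)))$ for $\mu$-a.e.\ $x$. At such points
\begin{equation}\label{eq:diff}
\lim_{j\to\infty}\frac{\Lambda(K_j)}{\mu(K_j)}=\lim_{j\to\infty}\frac{\Lambda(\overline K_j)}{\mu(K_j)}=\frac{d\Lambda}{d\mu}(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
In Steps 1 and 2 we assume either that \eqref{eq:R} holds or that $u$ is Lipschitz continuous.

\emph{Step 1: lower bound.} Let $u_n\to u$ in $L^0(A;\Rk)$. The hypotheses pass to subsequences, so we may assume that $E_n(u_n,A)$ has a finite limit $L$. By \eqref{eq:dense} we may replace $u_n$ by $\psi_{R_n}\circ u_n$ with $R_n$ large, and thus assume $u_n\in BV(A;\Rk)$. By \eqref{eq:bounds} and Proposition \ref{prop:gbv}(c) we have $u\in GBV_\star(A;\Rk)$. Up to a subsequence, $E_n(u_n,\cdot)$ converges weakly$^*$ to a measure $\Lambda$ with $\Lambda(A)\le L$.

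Fix $R>0$ and set $w:=\psi_R\circ u$, $\mu:=\mu_w$, and $p:=\varphi(|u-w|)$. By Lemma \ref{lem:phi}(b) we have $p\in BV_{\rm loc}(A)$ and $\varphi(|u_n-w|)\to p$ in $L^1_{\rm loc}(A)$. The set $\{p=0\}$ has density one at every point of $S_R(u)$. Hence $|Dp|(S_R(u))=0$ by \cite[Propositions 3.73 and 3.92]{AFP}. Poincar\'e's inequality and Besicovitch's theorem then give, for $\mu$-a.e.\ $x\in S_R(u)$ and small $\rho$,
\begin{equation}\label{eq:p}
\frac1\rho\int_{B_\rho(x)}p\,dy\le C|Dp|(B_\rho(x))=o(\mu(B_\rho(x))).
\end{equation}

Let $K_j$ be given by Lemma \ref{lem:blow}. We apply Lemma \ref{lem:cut}(c) with $v=u_n$ and let $n\to\infty$. This gives
\[
m'(w,K_j)\le\Lambda(\overline K_j)+c_2\mu(K_j\setminus K_j^{1-\kappa})+\frac{2c_2}{\kappa\rho_j}\int_{K_j}p\,dy.
\]
Dividing by $\mu(K_j)$ and using \eqref{eq:diff} and \eqref{eq:p}, we obtain
\[
\theta(x)-\frac{2dc_2}\lambda\le\frac{d\Lambda}{d\mu}(x)+c_2\gamma(\overline K\setminus K^{1-\kappa}).
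\]
Letting $\kappa\to0^+$, and then $\lambda\to+\infty$ along the integers, we get $\theta\le d\Lambda/d\mu$ $\mu$-a.e.\ in $S_R(u)$. Therefore $E_0(u,S_R(u))=E_0(w,S_R(u))\le L$. As $R\to+\infty$ we obtain $E_0(u,A)\le L$.

\emph{Step 2: upper bound.} By \eqref{eq:dense} for $E_0$ and the lower semicontinuity of the $\Gamma$-limsup, it is enough to consider $u=w\in BV(A;\Rk)$. Fix $\lambda\ge1$ and let $\mu:=\mu_w$. By Lemma \ref{lem:blow} and \eqref{eq:diff}, $\mu$-a.e.\ point is the centre of arbitrarily small rectangles $K\subset\subset A$, with ratio of sides at most $\lambda$ and diameter at most $1/\lambda$, such that
\[
m''(w,K)\le E_0(w,K)+C\mu(K)/\lambda,\qquad\mu(\partial K)\le\mu(K)/\lambda.
\]
Morse's measure covering theorem \cite[Theorem 1.147]{FL} extends the Vitali--Besicovitch theorem to closed convex sets of bounded eccentricity. It provides finitely many such rectangles $K_i$, with disjoint closures, such that $\mu(A\setminus\bigcup_i\overline K_i)\le1/\lambda$.

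Choose $v_{n,i}$ with trace $w$ on $\partial K_i$ and $E_n(v_{n,i},K_i)\le m^{E_n}(w,K_i)+\mu(K_i)/\lambda$. Let $v_n$ be equal to $v_{n,i}$ on $K_i$ and to $w$ elsewhere. By \eqref{eq:glue} and \eqref{eq:bounds},
\[
\limsup_{n\to\infty}E_n(v_n,A)\le E_0(w,A)+C(\mu(A)+1)/\lambda.
\]
Since $V(v_{n,i}-w,K_i)\le C\mu(K_i)$, Lemma \ref{lem:phi}(a) gives $\int_A|v_n-w|\land1\,dx\le C\mu(A)/\lambda$ for every $n$. A diagonal argument as $\lambda\to+\infty$ yields a recovery sequence.

\emph{Step 3: proof of \eqref{eq:R}.} By Steps 1 and 2, at every Lipschitz function $u$ the $\Gamma$-limit exists and equals $\int_Af_0(\nabla u)\,dx$. This functional is therefore lower semicontinuous on Lipschitz functions under uniform convergence. Testing with simple laminates we see that $f_0$ is rank-one convex, which implies \eqref{eq:R}. Hence Steps 1 and 2 apply to every $u$.

\emph{Step 4: proof of \eqref{eq:slope}.} As a $\Gamma$-limit, $E_0$ is lower semicontinuous. Approximating $u_{0,\zeta,\nu}$ by functions that are affine in a thin layer, we get $g_0(\zeta,\nu)\le f_0^\infty(\zeta\otimes\nu)$. Let $s_j\to0^+$, $(a_j,\nu_j)\to(a,\nu)$, and $t>0$. The functions $s_ja_j\lfloor t\,x\cdot\nu_j/s_j\rfloor$ converge to $\ell_{ta\otimes\nu}$ uniformly on a ball, so that
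\[
f_0(ta\otimes\nu)\le f_0(0)+t\liminf_{j\to\infty}g_0(s_ja_j,\nu_j)/s_j.
\]
We divide by $t$ and let $t\to+\infty$. Then \eqref{eq:slope} follows by compactness and by the continuity of $f_0^\infty$.
\end{proof}

\section{Homogenisation of free-discontinuity functionals}\label{sec:hom}
Given $E=E^{f,h,g}$ and $\e>0$, we denote by $E_\e$ the functional with integrands $f(x/\e,\xi)$, $h(x/\e,\xi)$, and $g(x/\e,\zeta,\nu)$. We begin with periodic media, where we assume nothing but the growth conditions.

\begin{theorem}\label{thm:per}
Let $(f,h,g)\in\I$ be $\Z^d$-periodic in $x$. Then every sequence $\e_n\to0^+$ has a subsequence such that $E_{\e_n}$ satisfies the hypotheses of Theorem \ref{thm:crit}. Along this subsequence, $E_{\e_n}(\cdot,A)$ $\Gamma$-converges for every $A$ to $E^{f_0,f_0^\infty,g_0}(\cdot,A)$, with $f_0$ and $g_0$ independent of $x$.
\end{theorem}
\begin{proof}
Set $E_n:=E_{\e_n}$. We start with a packing inequality. Let $K$ and $K'$ be rectangles, and let $K_1,\dots,K_N$ be translates of $K$ whose closures are disjoint and contained in $K'$. Suppose that on each $K_i$ the function $w$ coincides, up to an additive constant, with the corresponding translate of a function $w_K$. Suppose also that either $w$ is Lipschitz continuous, or $w=u_{x,\zeta,\nu}$ and each $K_i$ is a cube centred on $J_w$ with two faces parallel to it. Then
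\begin{equation}\label{eq:pack}
m(w,K')\le N\,m(w_K,K)+c_2\mu_w\Big(K'\setminus\bigcup_iK_i\Big).
\end{equation}
Indeed, choose translates $K_i^n$ of $K$ by vectors of $\e_n\Z^d$ that converge to $K_i$. By periodicity and Lemma \ref{lem:cut}(b) we have $m^{E_n}(w,K_i^n)=m^{E_n}(w_K,K)+o(1)$. Then \eqref{eq:pack} follows from Lemma \ref{lem:cut}(a).

Filling $K'$ with translates of $Q(x,\rho)$ we obtain
\begin{equation}\label{eq:mono}
\frac{m(\ell_\xi,K')}{|K'|}\le\liminf_{\rho\to0^+}\frac{m(\ell_\xi,Q(x,\rho))}{\rho^d}
\end{equation}
for every rectangle $K'$. Similarly, if $Oe_d=O'e_d=\nu$, filling the middle section of $Q_{O'}(x',r)$ we obtain
\[
\frac{m(u_{x',\zeta,\nu},Q_{O'}(x',r))}{r^{d-1}}\le\liminf_{\rho\to0^+}\frac{m(u_{x,\zeta,\nu},Q_O(x,\rho))}{\rho^{d-1}}+c_2r.
\]
Hence, for each of $m'$ and $m''$, both limits in \eqref{eq:AJ} exist and do not depend on $x$ or on the choice of $O$. By Corollary \ref{cor:cont} they are continuous in $(\xi,\zeta,\nu)$. By a diagonal argument we pass to a subsequence such that $m'=m''$ at $(\ell_\xi,Q(0,1/j))$ and $(u_{0,\zeta,\nu},Q_\nu(0,1/j))$, for all $j\in\N$ and all $(\xi,\zeta,\nu)$ in a countable dense set. Then \eqref{eq:AJ} holds.

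To prove \eqref{eq:C}, let $K_j:=Q^\lambda_\nu(x,\rho_j)$ and $\xi_j:=s_ja\otimes\nu$. By \eqref{eq:mono} we have $m(\ell_{\xi_j},K_j)\le f_0(\xi_j)|K_j|$. It is thus enough to show that
\[
L:=\liminf_{j\to\infty}\frac{m(\ell_{\xi_j},K_j)}{s_j|K_j|}\ge f_0^\infty(a\otimes\nu).
\]
Fix $t>0$ and a cube $K':=Q(0,r)$. For $s_j>t$ let $w_j(y):=a\chi_j(y\cdot\nu)$, where $\chi_j(0)=0$, and $\chi_j'$ equals $s_j$ on $(0,\rho_j)+(s_j\rho_j/t)\Z$ and $0$ elsewhere. Since $s_j\rho_j\to0$, we have $w_j\to\ell_{ta\otimes\nu}$ uniformly and $|Dw_j|(K')\to t|K'|$.

We fill the layers where $\nabla w_j\ne0$ with $N_j$ translates of $K_j$, with disjoint closures contained in $K'$. As $\diam(K_j)\to0$, this can be done so that the part of $K'$ left uncovered has $|Dw_j|$-measure tending to $0$. Then $N_js_j|K_j|\to t|K'|$. From \eqref{eq:pack} and Lemma \ref{lem:cut}(b) we get $m(\ell_{ta\otimes\nu},K')\le(tL+c_2)|K'|$. Letting $r\to0^+$ we obtain $f_0(ta\otimes\nu)\le tL+c_2$, and we conclude by letting $t\to+\infty$.
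\end{proof}

We now turn to random media. Let $(\Omega,\mathcal T,P)$ be a probability space, which we may assume to be complete. Let $(\tau_z)_{z\in\Z^d}$ be a group of $P$-preserving transformations, and let $\mathcal T_{\rm inv}$ be the $\sigma$-algebra of invariant sets. A function of $(\omega,x,\dots)$ is \emph{stationary} if it is measurable for the product of $\mathcal T$ and the Borel $\sigma$-algebra, and its values at $(\omega,x+z,\dots)$ and $(\tau_z\omega,x,\dots)$ coincide for all $z\in\Z^d$.

\begin{definition}
A \emph{stationary triple} is a triple $(f,h,g)$ of stationary functions that belongs to $\I$ for every $\omega$. We consider the following two conditions on it.
\begin{itemize}
\item[\Hinf] There is a stationary function $f^\infty$, positively $1$-homogeneous in $\xi$ and with $c_1|\xi|\le f^\infty\le c_2|\xi|$, with the following property. For every $\eta>0$ there is a stationary function $q_\eta\ge0$ such that $\mathbb E\int_{(0,1)^d}q_\eta\,dx<+\infty$ and
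\[
|f(\omega,x,\xi)-f^\infty(\omega,x,\xi)|\le\eta|\xi|+q_\eta(\omega,x)\qquad\text{for all $\omega$, a.e.\ $x$, and all $\xi$}.
\]
\item[\Hzero] For every $\omega$ the limit $g^0(\omega,x,\zeta,\nu):=\lim_{s\to0^+}g(\omega,x,s\zeta,\nu)/s$ exists, uniformly for $x\in\Rd$, $|\zeta|=1$, and $\nu\in\Sd$.
\end{itemize}
Under these conditions we set $F^\omega:=E^{f(\omega),h(\omega),g^0(\omega)}$ and $G^\omega:=E^{f^\infty(\omega),h(\omega),g(\omega)}$.
\end{definition}

The results of Section \ref{sec:int} apply to $G^\omega$, and they apply to $F^\omega$ with $\varphi(t)=t$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $(f,h,g)$ be a stationary triple satisfying \Hinf\ and \Hzero, and let $E^\omega:=E^{f(\omega),h(\omega),g(\omega)}$. Then there is $\Omega'\in\mathcal T$, with $P(\Omega')=1$, such that the following statements hold for every $\omega\in\Omega'$.
\begin{itemize}
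\item[(a)] For all $x$, $\xi$, $\zeta$, and $\nu$ the limits
\begin{gather}
f_{\rm hom}(\omega,\xi):=\lim_{r\to+\infty}\frac{m^{F^\omega}(\ell_\xi,Q(rx,r))}{r^d},\label{eq:fhom}\\
g_{\rm hom}(\omega,\zeta,\nu):=\lim_{r\to+\infty}\frac{m^{G^\omega}(u_{rx,\zeta,\nu},Q_\nu(rx,r))}{r^{d-1}}\label{eq:ghom}
\end{gather}
exist and are independent of $x$. They are continuous in $\xi$ and $(\zeta,\nu)$, and $(f_{\rm hom},f_{\rm hom}^\infty,g_{\rm hom})\in\I$.
\item[(b)] For every $\e_n\to0^+$ and every $A$, the sequence $E^\omega_{\e_n}(\cdot,A)$ $\Gamma$-converges in $L^0(A;\Rk)$ to the functional given by \eqref{eq:Ehom} on $GBV_\star(A;\Rk)$ and equal to $+\infty$ elsewhere.
\item[(c)] As $s\to0^+$, $g_{\rm hom}(\omega,s\zeta,\nu)/s\to f^\infty_{\rm hom}(\omega,\zeta\otimes\nu)$ uniformly for $|\zeta|=1$ and $\nu\in\Sd$.
\end{itemize}
If the group is ergodic, $\Omega'$ can be chosen so that $f_{\rm hom}$ and $g_{\rm hom}$ do not depend on $\omega$.
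\end{theorem}

\begin{remark}
The integrands of \cite[Theorem 9.9]{DD} satisfy these hypotheses with $\varphi(t)=t\land1$, $h=f^\infty$, and $q_\eta$ constant; see \cite[Remarks 6.2 and 6.4]{DD}. The densities of a $\Gamma$-limit are determined by its values on affine and pure jump functions. So the constrained formula of \cite{DD} gives the same function as \eqref{eq:fhom}.
\end{remark}

We shall use the following ergodic theorems. For (a) see \cite{AK,DMM} and \cite[Theorem 9.5]{DD}; for (b) see \cite[Chapter 6]{Kr}.

\begin{theorem}\label{thm:erg}
Let $(\tau_z)_{z\in\Z^n}$ be a group of $P$-preserving transformations.

\textup{(a)} Let $\Phi(\omega,I)$ be defined for the half-open coordinate boxes $I\subset\R^n$. Assume that it is measurable in $\omega$ and subadditive on finite partitions of $I$ into boxes. Assume also that $\Phi(\omega,I+z)=\Phi(\tau_z\omega,I)$ and $0\le\Phi(\omega,I)\le c\,\mathcal L^n(I)$ for a constant $c$. Then almost surely, for every $x\in\R^n$, the ratio $\Phi(\omega,rx+[-\frac r2,\frac r2)^n)/r^n$ converges as $r\to+\infty$ to an invariant function of $\omega$ that does not depend on $x$.

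\textup{(b)} If $X\in L^1(\Omega)$, then almost surely $r^{-n}\sum_{z\in Q(rx,r)\cap\Z^n}X(\tau_z\omega)\to\mathbb E[X\mid\mathcal T_{\rm inv}](\omega)$ for every $x\in\R^n$.
\end{theorem}

The next lemma is proved by a projection argument, as in \cite{CDSZ2,CDSZ3}.

\begin{lemma}\label{lem:meas}
For every rectangle $K$ and every $w\in BV(K;\Rk)$, the functions $\omega\mapsto m^{F^\omega}(w,K)$ and $\omega\mapsto m^{G^\omega}(w,K)$ are $\mathcal T$-measurable.
\end{lemma}
\begin{proof}
The set $X$ of competitors is a Borel subset of $L^1(K;\Rk)$. Indeed, $v\in X$ if and only if the zero extension of $v-w$ has the same finite total variation in $\Rd$ and in $K$, and both variations are lower semicontinuous in $v$.

By a monotone class argument, $v\mapsto Dv(B)$ and $v\mapsto|Dv|(B)$ are Borel on $X$ for every Borel set $B$. Moreover, $Dv(B_\rho(x))$ and $|Dv|(B_\rho(x))$ are Borel in $(v,x)$. Taking limits along $\rho=1/j$, we obtain versions of $\nabla v(x)$, of $\varsigma_v(x):=\frac{dDv}{d|Dv|}(x)$, and of the $(d-1)$-dimensional density $\Theta_v(x)$ of $|Dv|$ that are Borel in $(v,x)$.

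Up to $|Dv|$-null sets we have $J_v=\{\Theta_v>0\}$, and there $[v]\otimes\nu_v=\Theta_v\varsigma_v$. Also, $|D^cv|$ is the restriction of $|Dv|$ to the set where $\Theta_v=0$ and $j^d|Dv|(B_{1/j}(x))\to+\infty$ \cite[Proposition 3.92]{AFP}. By symmetry, $g$ and $g^0$ depend on $(\zeta,\nu)$ only through $\zeta\otimes\nu$. Thus each term of $F^\omega(v,K)$ and $G^\omega(v,K)$ is the integral of a jointly measurable function of $(\omega,v,x)$ with respect to $\Ld$ or $|Dv|$. It is therefore $\mathcal T\otimes\mathcal B(X)$-measurable.

Since $X$ is a Souslin space and $\mathcal T$ is complete, the projection on $\Omega$ of a set in $\mathcal T\otimes\mathcal B(X)$ belongs to $\mathcal T$ \cite[Theorem III.23]{CV}. Applied to the strict sublevel sets, this gives the measurability of the infima.
\end{proof}

\begin{proposition}\label{prop:bulk}
There is an invariant random function $f_{\rm hom}$ such that almost surely
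\[
\lim_{r\to+\infty}\frac{m^{F^\omega}(\ell_\xi,rK)}{|rK|}=f_{\rm hom}(\omega,\xi)\qquad\text{for every $\xi\in\Rkd$ and every rectangle $K$}.
\]
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:cut}(a) and \ref{lem:meas}, Theorem \ref{thm:erg}(a) applies to $\Phi(\omega,I):=m^{F^\omega}(\ell_\xi,I^\circ)$. This proves the claim for rational $\xi$ and all coordinate cubes $K$, and \eqref{eq:lip} extends it to all $\xi$.

For a general $K$, we fill $K$ with finitely many disjoint coordinate cubes, up to a set of arbitrarily small measure. Lemma \ref{lem:cut}(a), applied to the dilated sets, shows that the upper limit is at most $f_{\rm hom}(\omega,\xi)$. Next we take a coordinate cube $Q\supset K$, fill $Q\setminus\overline K$ in the same way, and apply Lemma \ref{lem:cut}(a) in $rQ$. This shows that the lower limit is at least $f_{\rm hom}(\omega,\xi)$.
\end{proof}

\begin{proposition}\label{prop:surf}
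There is an invariant random function $g_{\rm hom}$ such that almost surely
\[
\lim_{r\to+\infty}\frac{\sm^{G^\omega}(rx,\zeta,O,r)}{r^{d-1}}=g_{\rm hom}(\omega,\zeta,Oe_d)\qquad\text{for every $x$, every $\zeta$, and every orthogonal matrix $O$}.
\]
\end{proposition}
\begin{proof}
Since $f^\infty(\omega,\cdot,0)=0$, inequality \eqref{eq:comp} holds for $G^\omega$ without its last term. We first fix $\zeta$ and $O$ with rational entries. We set $\nu:=Oe_d$ and $X_r(\omega,y):=\sm^{G^\omega}(y,\zeta,O,r)/r^{d-1}$.

\emph{Step 1: cubes centred at the origin.} If $d=1$, then $X_r(\omega,0)$ is non-increasing in $r$ by Lemma \ref{lem:cut}(a). If $d\ge2$, choose $n_0\in\N$ such that $n_0O$ has integer entries. For a box $I\subset\R^{d-1}$ whose longest side has length $l$, set
\[
T(I):=n_0O\big(I^\circ\times(-\tfrac l2,\tfrac l2)\big),\qquad\Phi(\omega,I):=m^{G^\omega}(u_{0,\zeta,\nu},T(I)).
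\]
The function $u_{0,\zeta,\nu}$ has no $G^\omega$-energy outside $\nu^\perp$. So $\Phi$ is subadditive, by Lemma \ref{lem:cut}(a), and bounded by a multiple of $\mathcal L^{d-1}(I)$. It is covariant for the group $z'\mapsto\tau_{n_0O(z',0)}$, $z'\in\Z^{d-1}$, so Theorem \ref{thm:erg}(a) applies. In both cases $X_r(\omega,0)$ converges almost surely to a limit $X(\omega)$.

For $z\in\Z^d$ we have $X_r(\tau_z\omega,0)=X_r(\omega,z)$ and $Q_O(0,r-2|z|)\subset Q_O(z,r)\subset Q_O(0,r+2|z|)$. By \eqref{eq:comp}, the set of convergence and the limit $X$ are invariant under all $\tau_z$.

\emph{Step 2: arbitrary centres.} Let $\Omega_{j,N}$ be the set of all $\omega$ in the set of convergence such that $|X_r(\omega,0)-X(\omega)|\le1/j$ for every integer $r\ge N$. As $N\to\infty$ these sets increase to a set of full measure. Hence, for a.e.\ $\omega$ and every $j$, there is $N$ with $P(\Omega_{j,N}\mid\mathcal T_{\rm inv})(\omega)>0$. We may assume that Theorem \ref{thm:erg}(b) holds at $\omega$ for the indicator functions of all the sets $\Omega_{j,N}$.

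Given $x\in\Rd$ and a small $\delta>0$, for every large $r$ there is then $z\in\Z^d$ with $|z-rx|\le\delta r$ and $\tau_z\omega\in\Omega_{j,N}$. Let $r^\pm$ be the integer part of $(1\pm3\delta)r$. For large $r$ we have
\[
Q_O(z,r^-)\subset Q_O(rx,r)\subset Q_O(z,r^+),\qquad|X_{r^\pm}(\omega,z)-X(\omega)|\le1/j.
\]
By \eqref{eq:comp} we get $|X_r(\omega,rx)-X(\omega)|\le1/j+C\delta|\zeta|$. Thus $X_r(\omega,rx)\to X(\omega)$ for every $x$.

\emph{Step 3: arbitrary data.} Orthogonal matrices with rational entries are dense in the orthogonal group. If $|O-O'|\le\delta$, then $Q_{O'}(rx,(1-C\delta)r)\subset Q_O(rx,r)\subset Q_{O'}(rx,(1+C\delta)r)$. Therefore \eqref{eq:comp} extends Step 2 to all $\zeta$ and $O$, outside a single null set. Call the limit $X(\omega,\zeta,O)$.

If $Oe_d=O'e_d$, we fill the middle section of $Q_O(0,1)$, up to an arbitrarily small area, with finitely many disjoint cubes $Q_{O'}(x_i,\rho)$ centred on it. Lemma \ref{lem:cut}(a), applied to the dilated cubes, gives $X(\omega,\zeta,O)\le X(\omega,\zeta,O')$. By symmetry the limit depends on $O$ only through $Oe_d$.
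\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega'$ be a set of full measure on which Propositions \ref{prop:bulk} and \ref{prop:surf} hold. We also require that Theorem \ref{thm:erg}(b) holds on $\Omega'$ for the variables $Y_\eta:=\int_{(0,1)^d}q_\eta\,dx$ with rational $\eta>0$, with finite limits. Fix $\omega\in\Omega'$, which we omit from the notation, and a sequence $\e_n\to0^+$. We check the hypotheses of Theorem \ref{thm:crit} for $E_n:=E_{\e_n}$, with $f_0=f_{\rm hom}$ and $g_0=g_{\rm hom}$.

The change of variables $v(y)=u(\e y)/\e$ gives $m^{F_\e}(\ell_\xi,K)=\e^dm^F(\ell_\xi,K/\e)$, which tends to $f_{\rm hom}(\xi)|K|$ for every rectangle $K$. By \Hzero\ we have $|g-g^0|\le\vartheta(|\zeta|)|\zeta|$, with $\vartheta$ non-decreasing and $\vartheta(0^+)=0$.

Suppose that $t_N\le1$, and apply Lemma \ref{lem:trunc} to $E_\e$ and to $F_\e$. In both cases the function $v$ satisfies $|Dv|(K)=V(v,K)\le C(1+|\xi|)|K|$ and $|E_\e(v,K)-F_\e(v,K)|\le\vartheta(t_N)|Dv|(K)$. Comparing the two infima and letting $n\to\infty$, we obtain
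\[
\Big|\frac{m(\ell_\xi,K)}{|K|}-f_{\rm hom}(\xi)\Big|\le C\Big(\frac1N+\vartheta(t_N)\Big)(1+|\xi|).
\]
For fixed $N$ we have $t_N\to0$ as $(1+|\xi|)\diam(K)\to0$. Since $N$ is arbitrary, this proves both the first equality in \eqref{eq:AJ} and \eqref{eq:C}.

The change of variables $v(y)=u(\e y)$ gives $\sm^{G_\e}(x,\zeta,O,\rho)=\e^{d-1}\sm^G(x/\e,\zeta,O,\rho/\e)$, which tends to $g_{\rm hom}(\zeta,Oe_d)\rho^{d-1}$. By \eqref{eq:bounds}, almost minimisers of the problems for $E_\e$ and $G_\e$ satisfy $\int|\nabla v|\,dy\le C(|\zeta|\rho^{d-1}+\rho^d)$. Hence \Hinf\ gives
\[
|\sm^{E_\e}(x,\zeta,O,\rho)-\sm^{G_\e}(x,\zeta,O,\rho)|\le C\eta(|\zeta|\rho^{d-1}+\rho^d)+\int_{Q_O(x,\rho)}q_\eta(y/\e)\,dy.
\]
By Theorem \ref{thm:erg}(b), the upper limit of the last integral as $\e\to0^+$ is at most $C\,\mathbb E[Y_\eta\mid\mathcal T_{\rm inv}]\rho^d$. We divide by $\rho^{d-1}$ and let $\e\to0^+$, $\rho\to0^+$, and $\eta\to0^+$, in this order. This proves the second equality in \eqref{eq:AJ}.

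Statements (a)--(c) now follow from Theorem \ref{thm:crit}. The last assertion follows from the invariance and the continuity of $f_{\rm hom}$ and $g_{\rm hom}$.
\end{proof}

\section{A larger collection of integrands}\label{sec:unb}
In this section $f$, $h$, and $g$ may take the value $+\infty$, with $h(x,0)=0$ and $g(x,0,\nu)=0$. We keep the measurability, homogeneity, and symmetry assumptions and the lower bounds in \eqref{eq:growth}. The upper bounds are replaced by one of the following conditions:
\begin{itemize}
\item[(U1)] $f(x,0)\le c_2$, and $g(x,\zeta,\nu)\le c_2\varphi(|\zeta|)$;
\item[(U2)] $f(x,\xi)\le c_2(1+|\xi|)$, and $g(x,\zeta,\nu)\le c_2\varphi(|\zeta|)$ for $|\zeta|\ge1$.
\end{itemize}
Let $M:=\sqrt d\,c_2$ and $\bar h:=h\land M|\xi|$. We set
\[
\bar f:=f\land(f(x,0)+M|\xi|),\quad\bar g:=g\quad\text{in case (U1)},\qquad\bar f:=f,\quad\bar g:=g\land M|\zeta|\quad\text{in case (U2)}.
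\]
Then $(\bar f,\bar h,\bar g)\in\I$, with $c_2$ replaced by $M$. We write $E:=E^{f,h,g}$ and $\bar E:=E^{\bar f,\bar h,\bar g}$.

\begin{lemma}\label{lem:cap}
For every $u\in BV(A;\Rk)$ and $\eta>0$ there is $v\in BV(A;\Rk)$ such that $\|v-u\|_{L^1(A)}\le\eta$ and $E(v,A)\le\bar E(u,A)+\eta$. If $A$ is a rectangle, then $v=u$ on $\partial A$, so that $m^E=m^{\bar E}$. In case \textup{(U2)} the bound on $g$ is not needed for this result.
\end{lemma}
\begin{proof}
Split $A$ into three Borel sets carrying the absolutely continuous, Cantor, and jump parts of $Du$, the last two sets being $\Ld$-negligible. Let $B$ be the set where the relevant barred integrand, evaluated along $u$, is strictly smaller than the original one. Then $E(u,\cdot)=\bar E(u,\cdot)$ on $A\setminus B$, and
\[
\bar E(u,B)=\int_Bf(x,0)\,dx+M|Du|(B).
\]
In case (U2) we have $|B|=0$. Choose an open set $U$ with $B\subset U\subset A$ and $\mu_u(U\setminus B)\le\eta$.

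We regularise $u$ in $U$ as in the Anzellotti--Giaquinta theorem \cite[Theorem 3.9]{AFP}. Let $(\chi_i)$ be a locally finite smooth partition of unity in $U$, and let $z_i:=(\chi_iu)*\varrho_i-\chi_iu$. The mollifiers $\varrho_i$ can be chosen so that the supports of the $z_i$ are compact and locally finite in $U$, and
\[
\sum_i\|z_i\|_{L^1}\le\eta,\qquad\sum_i\|(u\otimes\nabla\chi_i)*\varrho_i-u\otimes\nabla\chi_i\|_{L^1}\le\eta.
\]
Then $\sum_i|Dz_i|(\Rd)\le2|Du|(U)+\eta$. So $z:=\sum_iz_i$ belongs to $BV(\Rd;\Rk)$, and $Dz$ is concentrated on $U$. The function $v:=u+z$ is smooth in $U$, and $|Dv|(U)\le|Du|(U)+\eta$. In case (U2) this gives
\[
E(v,U)\le c_2|U|+c_2|Dv|(U)\le\bar E(u,B)+C\eta.
\]

In case (U1) we modify $v$ once more. Let $(Q_i)$ be a Whitney decomposition of $U$. On $Q_i$ let $v_i$ be the piecewise constant interpolation of $v$ on a cubic grid, so fine that
\[
|Dv_i|(Q_i^\circ)+\|v_i-v\|_{L^\infty(Q_i)}\big(|Q_i|+\hd(\partial Q_i)\big)\le\sqrt d\int_{Q_i}|\nabla v|\,dx+2^{-i}\eta.
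\]
The zero extensions of the functions $v_i-v$ form an absolutely convergent series in $BV(\Rd;\Rk)$, and their derivatives are concentrated on $U$. Adding this series to $v$ we obtain a function, still denoted by $v$, that has only a jump part in $U$ and satisfies $|Dv|(U)\le\sqrt d\,|Du|(U)+C\eta$. Hence
\[
E(v,U)\le\int_Uf(x,0)\,dx+c_2|Dv|(U)\le\bar E(u,B)+C\eta.
\]

In both cases the derivative of the zero extension of $v-u$ is concentrated on $U$. So the trace is preserved, and $E(v,A\setminus U)=\bar E(u,A\setminus U)$. The conclusion follows after renaming $\eta$.
\end{proof}

\begin{theorem}\label{thm:unb}
Let $f$, $h$, and $g$ satisfy the hypotheses of this section. If they are periodic, the $\Gamma$-convergence statement of Theorem \ref{thm:per} holds for $E_\e$. If they are stationary and $(\bar f,\bar h,\bar g)$ satisfies \Hinf\ and \Hzero, then Theorem \ref{thm:main} holds for $E^\omega_\e$, with $F^\omega$ and $G^\omega$ defined by means of $(\bar f,\bar h,\bar g)$ and with $c_2$ replaced by $M$.
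\end{theorem}
\begin{proof}
We have $\bar E_\e\le E_\e$. By \eqref{eq:dense} for $\bar E_\e$ and by Lemma \ref{lem:cap}, the two functionals have the same lower semicontinuous envelope in $L^0(A;\Rk)$. Hence they have the same $\Gamma$-limits \cite[Proposition 6.11]{DM}, and we can apply Theorems \ref{thm:per} and \ref{thm:main} to $\bar E_\e$.
\end{proof}

\begin{corollary}
Let $f$ and $g$ be stationary and as in this section, and let $h(x,\xi)=+\infty$ for $\xi\ne0$.

\textup{(a)} Assume \textup{(U1)} and \Hzero, and assume that $f/|\xi|\to+\infty$ as $|\xi|\to+\infty$, uniformly in $(\omega,x)$. Then the conclusions of Theorem \ref{thm:main} hold. In \eqref{eq:fhom} one may minimise $\int f\,dx+\int_{J_v}g^0\,d\hd$ over $SBV$. In \eqref{eq:ghom} one may minimise $\int_{J_v}g\,d\hd$ over the $SBV$ functions with $\nabla v=0$. In particular $g_{\rm hom}$ does not depend on $f$.

\textup{(b)} Assume \textup{(U2)} and \Hinf, and assume that $g/|\zeta|\to+\infty$ as $\zeta\to0$, uniformly in $(\omega,x,\nu)$. Then the conclusions of Theorem \ref{thm:main} hold. In \eqref{eq:fhom} one may minimise $\int f\,dx$ over $W^{1,1}$. In particular $f_{\rm hom}$ does not depend on $g$.
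\end{corollary}
\begin{proof}
In case (a) the difference $\bar f-M|\xi|$ is bounded, so \Hinf\ holds with $\bar f^\infty=M|\xi|$. The formulas follow from Lemma \ref{lem:cap}, applied to $(f,h,g^0)$ with $\varphi(t)=t$ and to $(h,h,g)$. In case (b) we have $\bar g=M|\zeta|$ for small $|\zeta|$, so \Hzero\ holds. We then apply Lemma \ref{lem:cap} with the surface integrand equal to $+\infty$ for $\zeta\ne0$.
\end{proof}

\section{Two counterexamples}\label{sec:ex}
In this section $d=2$, $k=1$, $\varphi(t)=t\land1$, $h=f^\infty$, and $A=Q(0,1)$. In both examples $f$ is convex and Lipschitz continuous in $\xi$, while $g$ is Lipschitz continuous and non-decreasing in $|\zeta|$. So conditions (i) and (ii) of the Introduction hold. By \eqref{eq:dense}, it is enough to prove the lower bounds for $BV$ functions, to which we can apply the slicing theorems of \cite[Section 3.11]{AFP}.

\begin{theorem}\label{thm:ex1}
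There is a periodic triple in $\I$ such that $f-f^\infty$ is bounded and $\lim_{s\to0^+}g(x,s\zeta,\nu)/s$ exists for every $(x,\zeta,\nu)$, but $E_\e(\cdot,A)$ has no $\Gamma$-limit as $\e\to0^+$.
\end{theorem}
\begin{proof}
Let $L:=11$. For $j\ge2$ set $\e_j:=4^{-j^2}$, $\e_j':=2^{-j}\e_j$, and $s_j:=2\pi\e_j$. Then $\e_j'=o(s_j)$ and $\sum_{i>j}s_i=o(\e_j')$. Let
\[
g_j(t):=\min\{L(t\land1),\ s_j+2L(t-s_j)^+\}.
\]
This function is non-decreasing and $2L$-Lipschitz, and $g_j(s_j)=s_j$. Moreover, $g_j(t)=Lt$ for $t\le s_j/L$, and $g_j(t)\ge\max\{t\land1,\,L(t\land1)-Ls_j\}$ for all $t\geq0$.

We define the integrands in the unit cell centred at $0$ and extend them by periodicity. In polar coordinates $(r,\phi)$, let $Y:=\{\frac14<r<\frac12\}$ and $\Sigma_j:=Y\cap\{\phi=1/j\}$. Let $b:=\nabla\phi$ in $Y$ and $b:=0$ elsewhere. We set
\[
f(y,\xi):=L|\xi-b(y)|,\qquad g(y,\zeta,\nu):=\begin{cases}|\zeta|\land1&\text{if }y\in\partial Y,\\ g_j(|\zeta|)&\text{if }y\in\Sigma_j,\\ L(|\zeta|\land1)&\text{otherwise.}\end{cases}
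\]
At every point $g$ is linear in $|\zeta|$ near $0$, and $|f-f^\infty|\le4L$.

For $\e=\e_j$, let $u_j$ be equal to $\e_j(\phi-1/j)$, with $\phi\in(1/j,1/j+2\pi)$, in each rescaled annulus, and to $0$ elsewhere. Then $u_j\to0$ uniformly and the volume term vanishes. In each cell the jump across the copy of $\Sigma_j$ equals $s_j$ and costs $\frac\pi2\e_j^2$. The jumps across the two circles cost $\frac32\pi^2\e_j^2$. Hence
\[
\limsup_{j\to\infty}E_{\e_j}(u_j,A)\le\frac\pi2(1+3\pi)<\frac\pi2L.
\]

Now let $\e=\e_j'$ and $u\in BV(A)$. Consider a rescaled annulus contained in $A$ and a circle $S$ inside it with the same centre. Let $\mathbf t$ be the unit tangent to $S$ and $u_S$ the restriction of $u$, and set
\[
e(S):=L\int_S|u_S'-b(x/\e)\cdot\mathbf t|\,d\mathcal H^1+L|D^cu_S|(S)+\sum_{x\in J_{u_S}}g(x/\e,[u_S]).
\]
By slicing in polar coordinates, the integral of $e(S)$ with respect to the radius is at most the energy of $u$ in the annulus.

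If some jump of $u_S$ exceeds $s_j/L$, then $e(S)\ge s_j/L\ge2\pi L\e$ for large $j$. Otherwise every jump costs $L|[u_S]|$, except for a defect of at most $Ls_i$ at the single point where $S$ meets the copy of $\Sigma_i$, for each $i>j$. Since $Du_S(S)=0$ and $\int_Sb(x/\e)\cdot\mathbf t\,d\mathcal H^1=2\pi\e$, we get $e(S)\ge2\pi L\e-L\sum_{i>j}s_i$.

The radius ranges in an interval of length $\e/4$, and $A$ contains $(1+o(1))\e^{-2}$ cells. Therefore $E_{\e'_j}(u,A)\ge\frac\pi2L-o(1)$, uniformly in $u$. So the $\Gamma$-limsup at $0$ along $\e_j$ is smaller than the $\Gamma$-liminf at $0$ along $\e_j'$.
\end{proof}

The second example shows that the first moment in \Hinf\ cannot be replaced by a weaker one.

\begin{theorem}\label{thm:ex2}
Let $\Psi\colon[0,+\infty)\to[0,+\infty)$ be non-decreasing, with $\Psi(t)/t\to0$ as $t\to+\infty$. There are an ergodic group, a stationary triple satisfying \Hzero, and a finite stationary function $q$ such that
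\[
|f-f^\infty|\le q,\qquad\mathbb E\int_{(0,1)^2}\Psi(q)\,dx<+\infty,
\]
but almost surely $E^\omega_\e(\cdot,A)$ has no $\Gamma$-limit as $\e\to0^+$.
\end{theorem}
\begin{proof}
We choose recursively an increasing sequence $(T_j)_{j\ge1}$ of multiples of $10$. Setting $p_j:=j^2/T_j$, $r_j:=jT_j$, and $r_0:=1$, we require
\[
p_j\big(r_{j-1}+\Psi(4T_j)\big)\le2^{-j}.
\]
Let $(\omega_n)_{n\in\Z}$ be independent random variables, each equal to $T_j$ with probability $p_j$ and to $0$ with the remaining probability. Let $\tau_z$ be the shift by $z_2$, which defines an ergodic group.

Let $Z:=\{y\in\R^2:y_1\in[0,\frac12)+\Z\}$. For $y\in Z$ we set $T(y):=0$ and $\beta(y,t):=(5t)\land1$. For $y\notin Z$ we set $T(y):=\omega_{\lfloor y_2\rfloor}$ and $\beta(y,t):=5(t\land1)$. We define
\[
f(\omega,y,\xi):=|\xi_1|+|\xi_2|+4(|\xi_2|-T(y))^+,\qquad g(y,\zeta,\nu):=(|\zeta|\land1)|\nu_1|+\beta(y,|\zeta|)|\nu_2|.
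\]
Then $f^\infty=|\xi_1|+5|\xi_2|$, and we can take $q:=4T$. Condition \Hzero\ holds because $g$ is linear in $|\zeta|$ for $|\zeta|\le\frac15$.

For $\e=1/r$ and $v(y):=u(y/r)$ we have $E^\omega_\e(u,A)=G_r(v)/r$. Here $G_r$ is the functional on $Q(0,r)$ obtained by replacing $T$ with $T/r$ in $f$. We compare two sequences of values of $r$ at the function $u_0:=u_{0,1,e_2}$.

\emph{The sequence $r=T_j$.} The probability that $\omega_n\ne T_j$ for all $0\le n\le T_j/j$ is at most $e^{-j}$. By the Borel--Cantelli lemma, almost surely for large $j$ there is such an $n$ with $\omega_n=T_j$. Let $v:=0$ for $y_2<n$ and $v:=1$ for $y_2>n+1$. In the remaining strip let $v:=1$ on $Z$ and $v:=y_2-n$ outside $Z$. In each period the horizontal crack costs $\frac12$, the gradient costs $\frac12$, and each of the two vertical cracks costs $\frac12$. The corresponding functions $u$ converge to $u_0$, so the $\Gamma$-limsup at $u_0$ is at most $2$.

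\emph{The sequence $r=r_j$.} Since $r_j\sum_{i>j}p_i\le2^{-j}$, almost surely for large $j$ we have $T\le T_j$ on $Q(0,r)$, that is, $T/r\le1/j$. Let $u_j\to u_0$ in measure. Truncation at the levels $0$ and $1$ does not increase the energy. So we may assume that $0\le u_j\le1$, and then $u_j\to u_0$ in $L^1(A)$. Let $v$ be the rescaled function. By slicing,
\[
G_r(v)=|D_1v|(Q(0,r))+\int_{-r/2}^{r/2}e(y_1)\,dy_1,
\]
where $e(y_1)$ is the one-dimensional energy of $v(y_1,\cdot)$. It has volume density $|v'|+4(|v'|-T/r)^+$, Cantor density $5$, and jump density $\beta$.

Let $I:=(-\frac r2,\frac r2)\cap([0,\frac12)+\Z)$. For a.e.\ $y_1\in I$ and a.e.\ $t\in(0,5)$, consider the points $t_i:=t+5i$ that lie in $(-\frac r2,\frac r2)$. Set $v_i:=v(y_1,t_i)$ and $\hat v_i:=v(y_1+\frac12,t_i)$. Let $e_i$ and $\hat e_i$ be the energies of these two slices in $(t_i,t_{i+1})$.

If the first slice has no jump larger than $\frac15$ in this interval, then $|v_{i+1}-v_i|\le e_i/5$. Otherwise $e_i\ge1$. On the second slice the volume density is at least $5|v'|-4/j$, so in this case
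\[
|\hat v_{i+1}-\hat v_i|\le\hat e_i/5+4/j\le\hat e_i/5+4e_i/j.
\]
Summing over $i$ we obtain
\[
\sum_i|v_{i+1}-v_i|\le\Big(\frac15+\frac4j\Big)\big(e(y_1)+e(y_1+\tfrac12)\big)+2\sum_i|v_i-\hat v_i|.
\]
The left-hand side is at least the mean of the $v_i$ with $t_i>0$ minus the mean of those with $t_i<0$.

We average over $t\in(0,5)$ and integrate over $y_1\in I$. Recall that $r/2$ is a multiple of $5$ and that $u_j\to u_0$ in $L^1(A)$. The left-hand side is then at least $\frac r2(1-o(1))$. The last term becomes
\[
\frac25\int_I\int_{-r/2}^{r/2}|v(y_1,y_2)-v(y_1+\tfrac12,y_2)|\,dy_2\,dy_1\le\frac15|D_1v|(Q(0,r)).
\]
Therefore $\frac r2(1-o(1))\le(\frac15+\frac4j)G_r(v)$. Along this sequence the $\Gamma$-liminf at $u_0$ is at least $\frac52>2$.
\end{proof}

\end{document}
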